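\documentclass[a4paper,11pt]{amsart}

\usepackage{amssymb,amsthm,amsmath,bbm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[cmtip,all]{xy}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{Defn}[equation]{Definition}
\newtheorem{Ass}[equation]{Assumption}
\theoremstyle{remark}
\newtheorem{Remark}[equation]{Remark}

\newcommand{\DDD}{\mathcal{D}}
\newcommand{\JJJ}{\mathcal{J}}
\newcommand{\PPP}{\mathcal{P}}
\newcommand{\TTT}{\mathcal{T}}
\newcommand{\XXX}{\mathcal{X}}
\newcommand{\Fm}{\mathfrak{m}}
\newcommand{\Fp}{\mathfrak{p}}
\newcommand{\Fq}{\mathfrak{q}}
\newcommand{\Fr}{\mathfrak{r}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\One}{\mathbbm{1}}
\newcommand{\kos}{/\!\!/}
\newcommand{\mmod}{{\operatorname{-mod}}}
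\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Spc}{Spc}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[The Balmer spectrum of a finite quotient stack]
{A short computation of the Balmer spectrum of a finite quotient stack}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Lau's theorem that, for a finite group $G$ acting on
any commutative ring $A$, the Balmer spectrum of the perfect complexes on
$[\operatorname{Spec}(A)/G]$ is the homogeneous spectrum of $H^*(G,A)$. An
elementary connectedness argument replaces the computation of the fibers of
both spaces.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $G$ be a finite group acting on a commutative ring $A$, and let
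$\XXX=[\Spec(A)/G]$. The perfect complexes on $\XXX$ form a tensor
triangulated category $\TTT_{A,G}$, whose unit has the graded endomorphism ring
$R_{A,G}=H^*(G,A)$. Balmer \cite{Ba05,Ba10} relates the prime thick tensor
ideals of the category to the homogeneous prime ideals of the ring by a
continuous map
\[
\rho_{A,G}:\Spc(\TTT_{A,G})\to\Spec^h(R_{A,G}).
\]

Two classical results say that this map is a homeomorphism in special cases.
One is the theorem of Hopkins, Neeman and Thomason \cite{Ho,Ne,Th}, where $G$
is trivial. The other is the theorem of Benson--Carlson--Rickard
\cite{BCR,BIK,CI}, where $A$ is a field with trivial action. Lau
\cite[Thm.~1.3]{La23} found the common generalisation.

\begin{Thm}[Lau]
\label{Th:main}
For every finite group $G$ and every commutative ring $A$ with an action of
$G$, the map $\rho_{A,G}$ is a homeomorphism.
\end{Thm}

The purpose of this note is to give a simpler proof. Besides the formalism of
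tensor triangulated categories we use two results, both of which are also
inputs of \cite{La23}: the finite generation theorem of Evens and the theorem
of Benson--Carlson--Rickard. They are stated below as Theorems \ref{Th:Evens}
and~\ref{Th:BCR}.

\subsection*{Earlier proofs}

The proof in \cite{La23} compares the fibers of the source and the target of
$\rho_{A,G}$ over $\Spec(A^G)$. It has three main parts. The fibers of the
target are determined by a base change theorem for group cohomology up to
universal homeomorphism. The fibers of the source are controlled by tensor
nilpotence theorems and the surjectivity criteria of \cite{Ba18}. Fields with
non-trivial action are handled by Galois descent for both spectra. Each of the
first two parts requires a noetherian induction. The recent extension to finite
flat groupoids \cite{La26} follows the same plan.

For noetherian $A$ with trivial action, the theorem also follows from the
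stratification of a compactly generated category of representations
\cite{BBIKP}; see also \cite{BIKP,Go}. That approach covers finite flat group
schemes and localising ideals as well, and \cite{BBIKP} again relies on a base
change theorem for cohomology.

Our proof needs no base change theorem of this kind, no detection of tensor
nilpotence on fibers, no surjectivity criterion, no descent of spectra, and no
compactly generated categories. The theorem of Hopkins, Neeman and Thomason is
obtained as a special case.

\subsection*{Strategy}

The guiding principle is that a non-empty space which is both discrete and
connected is a point. After a routine reduction to the noetherian case, we fix
$\Fp\in\Spec^h(R_{A,G})$ and $X\in\TTT_{A,G}$, and we localise at~$\Fp$. Call a
complex \emph{split} if it is a retract of $M'\oplus M''$, where
$X\otimes M'=0$ and $M''$ lies in the thick tensor ideal generated by $X$. The
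complexes $M'$ and $M''$ need not be perfect. There are two steps.

\emph{Discreteness.} Every $\Fp$-torsion object of $\TTT_{A,G}$ is split. A
composition series reduces this to representations of an inertia group $H$ over
a residue field $k$. All we need to know about $H^*(G,A)\to H^*(H,k)$ is that
it is finite. In particular, we never have to decide when two primes of
$H^*(H,k)$ have the same inverse image.

\emph{Connectedness.} Only one of the two kinds of summands can contribute.
Otherwise a cyclic module over the local ring at $\Fp$ would decompose.

Together these steps show that if $X$ is non-zero at $\Fp$, then $X$ generates
the Koszul object of $\Fp$. This gives the inverse of $\rho_{A,G}$ directly.

\subsection*{Origin of the ingredients}

The algebraic model of $\TTT_{A,G}$, the reduction to finitely generated rings,
the use of inertia groups, and the Nakayama argument in Lemma \ref{Le:Koszul}
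are as in \cite{La23}. Lemma \ref{Le:cyclic} adapts Grothendieck's proof that
Koszul homology is essentially zero \cite[Exp.~II]{SGA2}. The use of
orthogonality to split objects is familiar from Carlson's connectedness theorem
\cite{Ca84,Ba07}, and the morphism $\xi$ of section \ref{Se:split} comes from
\cite{Ho,Ne}. Building objects from residue fields by the projection formula is
the method of \cite{BIKP,BBIKP,Go}, and discrete fibers are used to descend
stratification in \cite[\S17]{BCHS}. The closest relatives of our connectedness
step are the analogues of Zariski's connectedness theorem due to Sanders
\cite{Sa}, which concern fully faithful functors and the ungraded comparison
map of a connective category. What appears to be new here is the use of
connectedness to avoid computing the fibers.

\subsection*{Structure of the article}

Sections \ref{Se:Koszul} and \ref{Se:split} deal with general tensor
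triangulated categories and contain the connectedness step. Section
\ref{Se:skew} collects standard facts on $\TTT_{A,G}$ and states the two
inputs. The discreteness step occupies section \ref{Se:torsion}, and Theorem
\ref{Th:main} is deduced in section \ref{Se:main}.

\subsection*{Notation}

Elements, ideals and submodules of graded rings and modules are understood to
be homogeneous, and so are their localisations. Signs that arise from graded
commutativity play no role and are omitted.

\section{Localisation and Koszul objects}
\label{Se:Koszul}

Let $\DDD$ be an essentially small tensor triangulated category. We write
\[
R=\End^*_\DDD(\One),\qquad \Gamma(M)=\Hom^*_\DDD(\One,M).
\]
The ring $R$ is graded-commutative, and composition and tensor product of
morphisms are $R$-bilinear. An element $a\in R$ \emph{kills} $M\in\DDD$ if
$a\cdot\id_M=0$. It then kills every $M\otimes N$ and annihilates every
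morphism to or from $M$. Such elements form an ideal $\Ann(M)$.

For $\Fp\in\Spec^h(R)$ let $\DDD_\Fp$ be the category with the objects of
$\DDD$ and the graded morphism groups $\Hom^*_\DDD(M,N)_\Fp$. It is tensor
triangulated, and $\DDD\to\DDD_\Fp$ is an exact tensor functor
\cite[Thm.~3.6, Cor.~3.10]{Ba10}. The set
\[
V(M)=\{\Fp\mid M\ne0\text{ in }\DDD_\Fp\}=\{\Fp\mid\Ann(M)\subseteq\Fp\}
\]
is closed in $\Spec^h(R)$.

Let $\TTT\subseteq\DDD$ be a full tensor triangulated subcategory which is
rigid. For $X\in\TTT$ with dual $X^\vee$, the functor $X^\vee\otimes-$ is left
and right adjoint to $X\otimes-$, both on $\DDD$ and on $\DDD_\Fp$. If
$\eta:\One\to X\otimes X^\vee$ is the coevaluation, then $\eta\otimes X$ is a
split monomorphism. So $X$ is a retract of $X\otimes X^\vee\otimes X$, and
likewise $X^\vee$ is a retract of $X^\vee\otimes X\otimes X^\vee$.

\subsection*{Koszul objects}

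Until the end of section \ref{Se:split} we fix $\Fp$ and impose the following
condition, which implies that $R$ is noetherian.

\begin{Ass}
\label{As:noeth}
The $R$-module $\Gamma(Y)$ is noetherian for all $Y\in\TTT$.
\end{Ass}

An object is called \emph{$\Fp$-torsion} if a power of $\Fp$ kills it in
$\DDD$. For $a\in R$ of degree $d$ we put $Y\kos a=Y\otimes\cone(a)$, so that
there is an exact triangle
\[
Y[-d]\xrightarrow{\;a\;}Y\longrightarrow Y\kos a
\xrightarrow{\;\partial\;}Y[1-d].
\]
The long exact sequence shows that $\End^*(\cone(a))$ is an extension of two
modules annihilated by $a$. Hence $a^2$ kills $Y\kos a$. We choose generators
$a_1,\dots,a_r$ of $\Fp$ and define the \emph{Koszul object}
\[
K=\cone(a_1)\otimes\dots\otimes\cone(a_r)\in\TTT.
\]
It is $\Fp$-torsion, and so is the retract $K^\vee$ of
$K^\vee\otimes K\otimes K^\vee$.

\begin{Lemma}
\label{Le:Koszul}
If $Y\in\TTT$ and $\Fp\in V(Y)$, then
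$\Gamma(Y^\vee\otimes Y\otimes K)_\Fp\ne0$. In particular,
$\Fp\in V(Y\otimes K)$.
\end{Lemma}

\begin{proof}
For $Z\in\TTT$ and $a\in\Fp$ the module $\Gamma(Z)/a\Gamma(Z)$ embeds into
$\Gamma(Z\kos a)$. By Nakayama's lemma, $\Gamma(Z)_\Fp\ne0$ therefore implies
$\Gamma(Z\kos a)_\Fp\ne0$. Apply this $r$ times, starting from
$\Gamma(Y^\vee\otimes Y)_\Fp=\End^*(Y)_\Fp\ne0$.
\end{proof}

\begin{Lemma}
\label{Le:cyclic}
Let $M\in\DDD$ be $\Fp$-torsion and $u\in\Gamma(M)$. There are a $\Fp$-torsion
object $L\in\TTT$ and a morphism $L\to M$ such that the image of
$\Gamma(L)\to\Gamma(M)$ is equal to $Ru$.
\end{Lemma}

\begin{proof}
Let $f:Y\to M$ with $Y\in\TTT$ and $a\in\Fp$ be given. We claim that for some
$n\ge1$ there is a morphism $f':Y\kos a^n\to M$ such that $\Gamma(f')$ and
$\Gamma(f)$ have the same image. The lemma follows by applying this to
$a_1,\dots,a_r$ in turn, starting from $f=u$, where $Y$ is a shift of $\One$.

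Choose $m\ge1$ such that $b=a^m$ kills $M$ and such that $b$ and $b^2$ have the
same kernel on the noetherian module $\Gamma(Y)$. Let $d$ be the degree of $b$.
Since $bf=0$, the morphism $f$ extends to $\tilde f:Y\kos b\to M$. Choose a
morphism of triangles
\[
\xymatrix@M+0.2em{
Y[-2d] \ar[r]^-{b^2} \ar[d]_b & Y \ar[r] \ar@{=}[d] &
Y\kos b^2 \ar[r]^-\partial \ar[d]^v & Y[1-2d] \ar[d]^b \\
Y[-d] \ar[r]^-b & Y \ar[r] & Y\kos b \ar[r]^-\partial & Y[1-d]
}
\]
and put $f'=\tilde fv$. Then $f'$ extends $f$, so the image of $\Gamma(f')$
contains that of $\Gamma(f)$. Conversely, let $y\in\Gamma(Y\kos b^2)$. We have
$b^2\partial y=0$, hence $\partial vy=b\,\partial y=0$. So $vy$ comes from
$\Gamma(Y)$, and $f'y$ lies in the image of $\Gamma(f)$.
\end{proof}

\section{Split objects and connectedness}
\label{Se:split}

We keep the setting of section \ref{Se:Koszul} and fix $X\in\TTT$. Let
$\DDD'\subseteq\DDD_\Fp$ be the thick tensor ideal of all $M$ with
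$X\otimes M=0$ in $\DDD_\Fp$. Let $\DDD''\subseteq\DDD_\Fp$ be the thick
subcategory generated by the objects $X\otimes N$ for $N\in\DDD$.

\begin{Defn}
\label{De:split}
An object of $\DDD$ is \emph{split} (with respect to $X$ and $\Fp$) if in
$\DDD_\Fp$ it is a retract of $M'\oplus M''$ for some $M'\in\DDD'$ and
$M''\in\DDD''$.
\end{Defn}

\begin{Lemma}
\label{Le:orth}
All morphisms in $\DDD_\Fp$ between $\DDD'$ and $\DDD''$, in either direction,
are zero. The split objects form a thick subcategory of $\DDD$.
\end{Lemma}

\begin{proof}
We work in $\DDD_\Fp$. For $M\in\DDD'$ the object $X^\vee\otimes M$ is a
retract of $X^\vee\otimes X\otimes X^\vee\otimes M=0$. By adjunction,
$\Hom^*(X\otimes N,M)$ and $\Hom^*(M,X\otimes N)$ vanish for all $N$, which
gives the first assertion. Morphisms between objects of the form
$M'\oplus M''$ are thus diagonal, so these objects form a triangulated
subcategory. The retracts of the objects of a triangulated subcategory form a
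thick one, as $\cone(f)$ is a retract of $\cone(f\oplus0)$.
\end{proof}

\begin{Lemma}
\label{Le:connected}
Assume that all $\Fp$-torsion objects of $\TTT$ are split. If $M'\in\DDD'$ and
$M''\in\DDD''$ are $\Fp$-torsion, then $\Gamma(M')_\Fp=0$ or
$\Gamma(M'')_\Fp=0$.
\end{Lemma}

\begin{proof}
Otherwise, after shifting $M'$ and $M''$, there are non-zero elements
$u'\in\Gamma(M')_\Fp$ and $u''\in\Gamma(M'')_\Fp$ of degree zero. Put
$u=(u',u'')$. Lemma \ref{Le:cyclic}, applied to a numerator of $u$, gives a
$\Fp$-torsion object $L\in\TTT$ and a morphism $L\to M'\oplus M''$ whose image
on $\Gamma(-)_\Fp$ is $R_\Fp u$. Since $L$ is split, composition with a
retraction onto $L$ yields a morphism
\[
N'\oplus N''\to M'\oplus M''
\]
in $\DDD_\Fp$ with the same image, where $N'\in\DDD'$ and $N''\in\DDD''$. This
morphism is diagonal by Lemma \ref{Le:orth}, so $R_\Fp u$ contains $(u',0)$.
Write $(u',0)=cu$ with $c\in R_\Fp$ of degree zero. Then $(1-c)u'=0$ and
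$cu''=0$. This is impossible because $c$ or $1-c$ is a unit.
\end{proof}

We complete the coevaluation of $X$ to an exact triangle in $\TTT$,
\begin{equation}
\label{Eq:xi}
W\xrightarrow{\;\xi\;}\One\xrightarrow{\;\eta\;}X\otimes X^\vee
\longrightarrow W[1].
\end{equation}

\begin{Prop}
\label{Pr:xi}
Assume that all $\Fp$-torsion objects of $\TTT$ are split and that
$\Fp\in V(X)$. Then $\xi^{\otimes n}\otimes K=0$ in $\TTT_\Fp$ for some
$n\ge1$.
\end{Prop}

\begin{proof}
Choose a split monomorphism $K\to M'\oplus M''$ in $\DDD_\Fp$ as in Definition
\ref{De:split}. The objects $K^\vee\otimes M'\in\DDD'$ and
$X^\vee\otimes X\otimes K\in\DDD''$ are $\Fp$-torsion, so Lemmas
\ref{Le:Koszul} and \ref{Le:connected} give
\[
\Hom^*(K,M')_\Fp=\Gamma(K^\vee\otimes M')_\Fp=0.
\]
Hence $K$ is a retract of $M''$ and lies in $\DDD''$.

Consider the objects $M$ of $\DDD_\Fp$ with $\xi^{\otimes n}\otimes M=0$ for
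some $n$. They include all $X\otimes N$, because $\eta\otimes X$ is a split
monomorphism. It remains to see that they form a thick subcategory. Shifts and
retracts are clear. Let $M_1\to M_2\to M_3\to M_1[1]$ be exact with
$\xi^{\otimes m}\otimes M_1=0$ and $\xi^{\otimes n}\otimes M_3=0$. Then
$\xi^{\otimes n}\otimes M_2$ factors through a morphism $g$ with target $M_1$,
and $\xi^{\otimes m}\otimes g=0$. Thus $\xi^{\otimes(m+n)}\otimes M_2=0$.
\end{proof}

\section{Complexes over the skew group ring}
\label{Se:skew}

Quasi-coherent sheaves on $\XXX$ are modules over the skew group ring $AG$,
that is, $A$-modules with a semilinear action of $G$. Since $\XXX$ is
quasi-compact with affine diagonal, $D^+(AG)\cong D^+_{\mathrm{qc}}(\XXX)$ by
\cite[Thm.~C.1]{HNR}, and perfectness can be tested on the covering
$\Spec(A)\to\XXX$. As usual, we therefore regard $\TTT_{A,G}$ as the full
subcategory of $D^-(AG)$ of complexes that are perfect over $A$. The tensor
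product of $D^-(AG)$ is $\otimes^L_A$ with the diagonal action, and its unit
is $A$.

Every $X\in\TTT_{A,G}$ is represented by a bounded complex of \emph{lattices},
meaning $AG$-modules that are finite projective over $A$. Indeed, $AG$ is a
lattice and the top cohomology of a perfect complex is finitely generated. So
we can resolve $X$ by finite free $AG$-modules, working down from the top, and
then truncate far to the left. In particular $\TTT_{A,G}$ is rigid, with
$X^\vee=\Hom_A(X,A)$.

If $P\to\ZZ$ is a resolution by finite free $\ZZ G$-modules, then
$A\otimes_\ZZ P\to A$ is a free resolution over $AG$. Hence
$\Gamma(M)=H^*(G,M)$, and for bounded complexes of lattices we have
\begin{equation}
\label{Eq:Hom}
\Hom^*(X,Y)=H^*\bigl(\Hom_{\ZZ G}(P,X^\vee\otimes_AY)\bigr).
\end{equation}

\subsection*{Extension of scalars}

An equivariant ring homomorphism $A\to B$ gives an exact tensor functor
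$\TTT_{A,G}\to\TTT_{B,G}$.

\begin{Lemma}
\label{Le:scalars}
\begin{enumerate}
\item For $\Fq\in\Spec(A^G)$, the functor $\TTT_{A,G}\to\TTT_{A_\Fq,G}$ induces
isomorphisms $\Hom^*(X,Y)_\Fq\cong\Hom^*(X_\Fq,Y_\Fq)$.
\item Every object, every morphism and every equality of morphisms in
$\TTT_{A,G}$ comes from $\TTT_{A_0,G}$ for a sufficiently large finitely
generated $G$-stable subring $A_0\subseteq A$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The right side of \eqref{Eq:Hom} commutes with localisation over $A^G$ and with
filtered colimits. A bounded complex of lattices is given by finitely many
matrices (idempotents, the action of $G$, differentials) that satisfy finitely
many equations, so it is defined over some $A_0$.
\end{proof}

\subsection*{Two classical theorems}

In the next two statements the group acts trivially on the coefficient ring.

\begin{Thm}[{Evens \cite[Thm.~6.1]{Ev}}]
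\label{Th:Evens}
If $C$ is a commutative noetherian ring and $M$ is a finitely generated
$CG$-module, then $H^*(G,M)$ is a noetherian module over $H^*(G,C)$.
\end{Thm}

\begin{Thm}[Benson--Carlson--Rickard]
\label{Th:BCR}
Let $H$ be a finite group, $k$ a field, and $Y,Z\in\TTT_{k,H}=D^b(kH\mmod)$. If
$V(Y)\subseteq V(Z)$ in $\Spec^h(H^*(H,k))$, then $Y$ lies in the thick tensor
ideal generated by $Z$.
\end{Thm}

See \cite[Thm.~3.4]{BCR} and \cite[Thm.~11.4]{BIK} for the stable category, and
\cite[\S6]{CI} or \cite[Prop.~8.5]{Ba10} for the derived category. If $|H|$ is
invertible in $k$ the statement is trivial, since $k$ is then a retract of
$Z\otimes Z^\vee$ for all $Z\ne0$.

\section{Splitting of torsion objects}
\label{Se:torsion}

Let $\TTT=\TTT_{A,G}$ and $R=R_{A,G}$. We fix $X\in\TTT$ and
$\Fp\in\Spec^h(R)$, and in this section we assume the following.

\begin{Ass}
\label{As:local}
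The ring $A^G$ is noetherian and local with maximal ideal $\Fq=\Fp\cap A^G$,
and $A$ is finite over $A^G$.
\end{Ass}

Let $\DDD\subseteq D^-(AG)$ be the tensor triangulated category of complexes
with finitely generated cohomology modules. Theorem \ref{Th:Evens} with $C=A^G$
shows that $\Gamma(M)$ is a noetherian $R$-module for every finitely generated
$AG$-module $M$, hence for every bounded complex of such modules. So
$\TTT\subseteq\DDD$ satisfies Assumption \ref{As:noeth}, and section
\ref{Se:split} applies.

\subsection*{The inertia group}

The maximal ideals of $A$ are the primes over $\Fq$, and $G$ permutes them
transitively \cite[Ch.~5, Ex.~13]{AM}. Let $\Fm$ be one of them, with residue
field $k$ and stabiliser $G_\Fm$. Let $H$ be the kernel of the action of
$G_\Fm$ on $k$. We have exact functors
\begin{align*}
i^*&:\TTT\to\TTT_{k,H}, & i^*Y&=Y\otimes^L_Ak,\\
i_*&:\TTT_{k,H}\to\DDD, & i_*N&=AG\otimes_{AH}N.
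\end{align*}
The map $g\otimes(y\otimes n)\mapsto gy\otimes(g\otimes n)$ gives the
projection formula
\begin{equation}
\label{Eq:proj}
i_*(i^*Y\otimes N)\cong Y\otimes i_*N.
\end{equation}
It is natural in $Y\in\TTT$, as one sees on projective resolutions.

The tensor functor $i^*$ induces a ring homomorphism
\[
\varphi:R\to R'=H^*(H,k).
\]
This homomorphism is finite, because Shapiro's lemma identifies the $R$-module
$R'$ with $\Gamma(i_*k)$.

\begin{Lemma}
\label{Le:simple}
Every simple $AG$-module $S$ is a retract of $i_*N$ for a finitely generated
$kH$-module $N$.
\end{Lemma}

\begin{proof}
The Jacobson radical $J$ of $A$ is $G$-stable, so $JS=0$ by Nakayama's lemma.
We view $k$ as a factor of $A/J=\prod_{g\in G/G_\Fm}A/g\Fm$, with idempotent
$e$, and put $N=eS$. The group $G_\Fm/H$ acts faithfully on $k$, and the trace
of a Galois extension is surjective. So there is a $\lambda\in k$ with
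$\sum_{g\in G_\Fm/H}g(\lambda)=e$, and then $\sum_{g\in G/H}g(\lambda)=1$ in
$A/J$. Hence the $AG$-linear map
\[
S\to i_*N,\qquad x\mapsto\sum_{g\in G/H}g\otimes\lambda g^{-1}x
\]
is a section of the multiplication map $i_*N\to S$.
\end{proof}

\begin{Lemma}
\label{Le:induced}
If $L\in\TTT$ is $\Fp$-torsion, then $L\otimes i_*N$ is split for all
$N\in\TTT_{k,H}$.
\end{Lemma}

\begin{proof}
By Lemma \ref{Le:orth},
\[
\JJJ=\{Z\in\TTT_{k,H}\mid i_*(Z\otimes N)\text{ is split for all }
N\in\TTT_{k,H}\}
\]
is a thick tensor ideal, and by \eqref{Eq:proj} we have to show that
$i^*L\in\JJJ$. It suffices to find for each $\Fr\in V(i^*L)$ an object
$Z\in\JJJ$ with $\Fr\in V(Z)$. Indeed, Theorem \ref{Th:BCR} then applies to
$i^*L$ and the direct sum of these objects over the finitely many minimal
$\Fr$. Note that $\varphi(\Fp)\subseteq\Fr$ because $L$ is $\Fp$-torsion.

If $\Fr\in V(i^*X)$ we take $Z=i^*X$. This object lies in $\JJJ$ since
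$i_*(Z\otimes N)\cong X\otimes i_*N$ lies in $\DDD''$.

Otherwise some $t\in R'\setminus\Fr$ kills $i^*X$. Let $Z\in\TTT_{k,H}$ be a
Koszul object for $\Fr$. Then $\Fr\in V(Z)$ by Lemma \ref{Le:Koszul}, and a
power of the ideal $\Fr+tR'$ kills $i^*X\otimes Z$. As $R'/\Fr$ is a
commutative domain which is finite over $R$, there is a homogeneous relation
\[
t^m+\varphi(c_1)t^{m-1}+\dots+\varphi(c_m)\in\Fr
\]
with $c_j\in R$, and if $m$ is minimal, then $\varphi(c_m)\notin\Fr$. So
$c_m\notin\Fp$ and $\varphi(c_m)\in\Fr+tR'$. For a suitable power $s$ of $c_m$,
the element $\varphi(s)$ thus kills $i^*X\otimes Z\otimes N$ for all $N$. By
the naturality of \eqref{Eq:proj} with respect to $s\cdot\id_X$, it follows
that $s$ kills $X\otimes i_*(Z\otimes N)$. Since $s\notin\Fp$, we get
$i_*(Z\otimes N)\in\DDD'$. Hence $Z\in\JJJ$.
\end{proof}

\begin{Prop}
\label{Pr:split}
Under Assumption \ref{As:local}, every $\Fp$-torsion object $L\in\TTT$ is
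split.
\end{Prop}

\begin{proof}
The objects $M\in\DDD$ such that $L\otimes M$ is split form a thick
subcategory, which contains the simple $AG$-modules by Lemmas \ref{Le:simple}
and \ref{Le:induced}. The total cohomology of the complex $L^\vee\otimes L$ is
finite over $A^G$ and annihilated by a power of $\Fq$, so it has finite length.
Hence $L\otimes L^\vee\otimes L$ is split, and so is its retract $L$.
\end{proof}

\section{The inverse of the comparison map}
\label{Se:main}

Now let $A$ be arbitrary, and write $\TTT$, $R$, $\rho$ for $\TTT_{A,G}$,
$R_{A,G}$, $\rho_{A,G}$. Recall that the sets
$\supp(X)=\{\PPP\mid X\notin\PPP\}$ form a basis of closed sets of
$\Spc(\TTT)$, and that $a\in\rho(\PPP)$ iff $\cone(a)\notin\PPP$. The map
$\rho$ is continuous and natural for exact tensor functors
\cite[Thm.~5.3]{Ba10}.

For $\Fp\in\Spec^h(R)$ let
\[
\sigma(\Fp)=\{X\in\TTT\mid\Fp\notin V(X)\}
\]
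be the kernel of $\TTT\to\TTT_\Fp$. This is a proper thick tensor ideal. The
cone of $a\in R$ vanishes in $\TTT_\Fp$ iff $a$ is a unit of $R_\Fp$, so
\begin{equation}
\label{Eq:cone}
\cone(a)\in\sigma(\Fp)\iff a\notin\Fp.
\end{equation}

If $A$ is a finitely generated ring, then so is $A^G$, and $A$ is finite over
$A^G$ \cite[Ch.~5, Ex.~12 and Prop.~7.8]{AM}. In this case Assumption
\ref{As:noeth} holds by Theorem \ref{Th:Evens}, and $\Fp$ has a Koszul object
$K$.

\begin{Prop}
\label{Pr:minimal}
If the ring $A$ is finitely generated, then every thick tensor ideal $\JJJ$ of
$\TTT$ with $\sigma(\Fp)\subseteq\JJJ$ and $K\notin\JJJ$ is equal to
$\sigma(\Fp)$.
\end{Prop}

\begin{proof}
Suppose that $X\in\JJJ$ and $\Fp\in V(X)$, and let $\xi$ be as in
\eqref{Eq:xi}. We claim that $\xi^{\otimes n}\otimes K=0$ in $\TTT_\Fp$ for
some $n$. Put $\Fq=\Fp\cap A^G$. By Lemma \ref{Le:scalars}\,(1) we have
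$R_{A_\Fq,G}=R_\Fq$, and the tensor functor
$\TTT_\Fp\to(\TTT_{A_\Fq,G})_{\Fp R_\Fq}$ is fully faithful. So the claim can
be checked over $A_\Fq$. There Assumption \ref{As:local} holds, and the claim
follows from Propositions \ref{Pr:split} and \ref{Pr:xi}.

Thus $s\otimes\xi^{\otimes n}\otimes K=0$ in $\TTT$ for some
$s\in R\setminus\Fp$. The cones of $s$ and $\xi$ lie in $\JJJ$, so this
morphism is invertible in the Verdier quotient $\TTT/\JJJ$. Hence $K\in\JJJ$,
contrary to the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:main}]
We will prove two assertions.
\begin{enumerate}
\item[(a)] For every $\Fp$ the ideal $\sigma(\Fp)$ is prime.
\item[(b)] If $\PPP\in\Spc(\TTT)$ and $\Fp=\rho(\PPP)$, then
$\PPP=\sigma(\Fp)$.
\end{enumerate}
Together with \eqref{Eq:cone} they say that $\sigma$ is an inverse of $\rho$.
This inverse is continuous because $\sigma^{-1}(\supp(X))=V(X)$ is closed. The
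inclusion $\sigma(\Fp)\subseteq\PPP$ in (b) is automatic, as every $s\notin\Fp$
becomes invertible in $\TTT/\PPP$.

Let $A$ be finitely generated. For $Y\notin\sigma(\Fp)$, the thick tensor ideal
$\{X\mid X\otimes Y\in\sigma(\Fp)\}$ contains $\sigma(\Fp)$, and by Lemma
\ref{Le:Koszul} it does not contain $K$. By Proposition \ref{Pr:minimal} it
equals $\sigma(\Fp)$, which proves (a). In (b), the prime $\PPP$ contains none
of the factors $\cone(a_j)$ of $K$, so $K\notin\PPP$, and Proposition
\ref{Pr:minimal} applies again.

For general $A$ we use Lemma \ref{Le:scalars}\,(2). Given a subring $A_0$ as in
that lemma, let $\Fp_0$ be the inverse image of $\Fp$ in $R_{A_0,G}$. Extension
of scalars maps $\sigma(\Fp_0)$ into $\sigma(\Fp)$. For (a), suppose that
$s\notin\Fp$ kills $X\otimes Y$. For large $A_0$ these data come from $s_0$,
$X_0$, $Y_0$ such that $s_0$ kills $X_0\otimes Y_0$. Then $X_0$ or $Y_0$ lies
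in $\sigma(\Fp_0)$, so $X$ or $Y$ lies in $\sigma(\Fp)$. For (b), let
$X\in\PPP$ come from $X_0\in\TTT_{A_0,G}$. The inverse image of $\PPP$ in
$\TTT_{A_0,G}$ is a prime over $\Fp_0$ that contains $X_0$. Hence
$X_0\in\sigma(\Fp_0)$ and $X\in\sigma(\Fp)$.
\end{proof}

\begin{Remark}
One can get by with the elementary abelian case of Theorem \ref{Th:BCR}. The
proof of Lemma \ref{Le:induced} works for every subgroup of $H$. If $k$ has
characteristic $p$, then $\TTT_{k,H}$ is generated as a thick subcategory by
modules induced from elementary abelian $p$-subgroups, by a theorem of Carlson
\cite{Ca00}. So these subgroups suffice for Proposition \ref{Pr:split}.
\end{Remark}

\begin{thebibliography}{BBIKP}

\bibitem[AM]{AM}
M.~F.~Atiyah, I.~G.~Macdonald, \emph{Introduction to commutative algebra},
Addison-Wesley, 1969.

\bibitem[Ba05]{Ba05}
P.~Balmer, \emph{The spectrum of prime ideals in tensor triangulated
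categories}, J.~Reine Angew.\ Math.\ 588 (2005), 149--168.

\bibitem[Ba07]{Ba07}
P.~Balmer, \emph{Supports and filtrations in algebraic geometry and modular
representation theory}, Amer.\ J.\ Math.\ 129 (2007), 1227--1250.

\bibitem[Ba10]{Ba10}
P.~Balmer, \emph{Spectra, spectra, spectra -- tensor triangular spectra versus
Zariski spectra of endomorphism rings}, Algebr.\ Geom.\ Topol.\ 10 (2010),
1521--1563.

\bibitem[Ba18]{Ba18}
P.~Balmer, \emph{On the surjectivity of the map of spectra associated to a
tensor-triangulated functor}, Bull.\ Lond.\ Math.\ Soc.\ 50 (2018), 487--495.

\bibitem[BBIKP]{BBIKP}
T.~Barthel, D.~Benson, S.~B.~Iyengar, H.~Krause, J.~Pevtsova, \emph{Lattices
over finite group schemes and stratification}, arXiv:2307.16271.

\bibitem[BCHS]{BCHS}
T.~Barthel, N.~Castellana, D.~Heard, B.~Sanders, \emph{Cosupport in tensor
triangular geometry}, arXiv:2303.13480.

\bibitem[BCR]{BCR}
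D.~Benson, J.~F.~Carlson, J.~Rickard, \emph{Thick subcategories of the stable
module category}, Fund.\ Math.\ 153 (1997), 59--80.

\bibitem[BIK]{BIK}
D.~Benson, S.~B.~Iyengar, H.~Krause, \emph{Stratifying modular representations
of finite groups}, Ann.\ of Math.\ 174 (2011), 1643--1684.

\bibitem[BIKP]{BIKP}
D.~Benson, S.~B.~Iyengar, H.~Krause, J.~Pevtsova, \emph{Fibrewise
stratification of group representations}, arXiv:2204.10431.

\bibitem[Ca84]{Ca84}
J.~F.~Carlson, \emph{The variety of an indecomposable module is connected},
Invent.\ Math.\ 77 (1984), 291--299.

\bibitem[Ca00]{Ca00}
J.~F.~Carlson, \emph{Cohomology and induction from elementary abelian
$p$-subgroups}, Q.~J.~Math.\ 51 (2000), 169--181.

\bibitem[CI]{CI}
J.~F.~Carlson, S.~B.~Iyengar, \emph{Thick subcategories of the bounded derived
category of a finite group}, Trans.\ Amer.\ Math.\ Soc.\ 367 (2015),
2703--2717.

\bibitem[Ev]{Ev}
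L.~Evens, \emph{The cohomology ring of a finite group}, Trans.\ Amer.\ Math.\
Soc.\ 101 (1961), 224--239.

\bibitem[Go]{Go}
J.~O.~G\'omez, \emph{Fiberwise building and stratification in tensor triangular
geometry}, arXiv:2501.12711.

\bibitem[HNR]{HNR}
J.~Hall, A.~Neeman, D.~Rydh, \emph{One positive and two negative results for
derived categories of algebraic stacks}, J.~Inst.\ Math.\ Jussieu 18 (2019),
1087--1111.

\bibitem[Ho]{Ho}
M.~J.~Hopkins, \emph{Global methods in homotopy theory}, in: Homotopy theory
(Durham, 1985), London Math.\ Soc.\ Lecture Note Ser.\ 117 (1987), 73--96.

\bibitem[La23]{La23}
E.~Lau, \emph{The Balmer spectrum of certain Deligne--Mumford stacks},
Compos.\ Math.\ 159 (2023), 1314--1346; arXiv:2101.01446.

\bibitem[La26]{La26}
E.~Lau, \emph{Perfect complexes on finite flat affine groupoids},
arXiv:2602.19269.

\bibitem[Ne]{Ne}
A.~Neeman, \emph{The chromatic tower for $D(R)$}, Topology 31 (1992), 519--532.

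\bibitem[Sa]{Sa}
B.~Sanders, \emph{The tensor triangular geometry of fully faithful functors},
arXiv:2508.02105.

\bibitem[SGA2]{SGA2}
A.~Grothendieck, \emph{Cohomologie locale des faisceaux coh\'erents et
th\'eor\`emes de Lefschetz locaux et globaux}, North-Holland, 1968.

\bibitem[Th]{Th}
R.~W.~Thomason, \emph{The classification of triangulated subcategories},
Compos.\ Math.\ 105 (1997), 1--27.

\end{thebibliography}

\end{document}
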